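# A one-page proof of the Jeong–Lee–Vargas theorem on bilinear Bochner–Riesz means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong, Lee and Vargas proved that sharp bounds for the localized Bochner–Riesz square function imply $L^p\times L^q\to L^r$ bounds for the bilinear Bochner–Riesz operator. We prove their theorem, in its full range, from one exact integral identity. The proof has no error terms and uses the square function hypothesis for only one bump function. Separately, we give a pointwise bound for the maximal operator and show that the threshold in the theorem is sharp when both exponents lie in the square function range.

## 1. Introduction

### The theorem

Let $d\ge2$ and $\alpha>0$. For Schwartz functions $f,g$ on $\mathbb R^d$, put
$$
\mathcal B^\alpha(f,g)(x)=\iint e^{2\pi i x\cdot(\xi+\eta)}(1-|\xi|^2-|\eta|^2)_+^\alpha\,\hat f(\xi)\hat g(\eta)\,d\xi\,d\eta .
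$$
Write $m(L)$ for the Fourier multiplier with symbol $m(|\xi|^2)$. Fix one nonzero smooth function $\phi\ge0$ supported in $[\frac12,1]$, and set
$$
P_{t,\delta}=\phi\Big(\frac{t-L}{\delta}\Big),\qquad
S_\delta f=\Big(\int_{1/2}^1|P_{t,\delta}f|^2\,dt\Big)^{1/2},\qquad
\beta(p)=\frac{d-1}2-\frac dp .
$$
The square function hypothesis is the following.

**(H$_p$)** For every $a>\beta(p)$ there are $C,\delta_0>0$ such that $\|S_\delta f\|_p\le C\delta^{1/2-a}\|f\|_p$ for $0<\delta\le\delta_0$.

The kernels of $P_{t,\delta}$ are Schwartz functions, so it makes no difference whether this is assumed for Schwartz $f$ or for all $f\in L^p$.

Given $p_\circ\ge 2d/(d-1)$, define the nonnegative function
$$
\sigma(p)=\begin{cases}\beta(p),& p_\circ\le p\le\infty,\\[4pt]
\dfrac{1-2/p}{1-2/p_\circ}\,\beta(p_\circ),& 2\le p\le p_\circ .\end{cases}
$$

**Theorem.** *Assume* (H$_p$) *for all $p\in[p_\circ,\infty]$. Let $2\le p,q\le\infty$ and $1/r=1/p+1/q$. If $\alpha>\sigma(p)+\sigma(q)$, then*
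$$
\|\mathcal B^\alpha(f,g)\|_r\le C\|f\|_p\|g\|_q. \tag{1}
$$

This contains the main theorem of Jeong, Lee and Vargas [JLV, Theorem 1.2]. Their threshold $\alpha_{1/p_\circ}(1/p,1/q)$ is defined by three cases, and in each case it equals $\sigma(p)+\sigma(q)$. Their hypothesis is that, for $p\ge p_\circ$ and $\epsilon>0$,
$$
\Big\|\Big(\int_{1/2}^2\Big|\psi\Big(\frac{L-t}\delta\Big)f\Big|^2dt\Big)^{1/2}\Big\|_p\le C\delta^{\frac{2-d}2+\frac dp-\epsilon}\|f\|_p
$$
uniformly over all $C^N$-normalized smooth $\psi$ supported in $[-1,1]$. Since $\frac{2-d}2+\frac dp=\frac12-\beta(p)$, the single choice $\psi(s)=c\,\phi(-s)$ gives (H$_p$).

### Previous results and proofs

The systematic study of (1) began with Bernicot, Grafakos, Song and Yan [BGSY], who obtained the sharp range $\alpha>0$ for $p=q=2$. The linear square function estimates are due to Carbery [C] for $d=2$. For higher dimensions see [LRS, L, GJW, GOW]. I know of two arguments that pass from the linear estimates to (1) in the range of the Theorem.

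* **Jeong, Lee and Vargas [JLV]** cut the symbol into shells of width $\delta$, then cut both variables at the finer scale $\delta^{1+\epsilon}$. They separate the variables by Fourier inversion and a Taylor expansion of high order, and bound the remainder by a bilinear kernel estimate (their Lemmas 3.1 and 3.3). They then compare discrete and continuous square functions (their Lemma 2.3), rescale, and interpolate bilinearly.

* **Jotsaroop and Shrivastava [JS]** gave a second proof, which also covers the maximal operator. They cut the symbol dyadically in $1-|\xi|^2$ and apply the beta integral of Stein and Weiss [SW, p. 278] to each piece. The cutoff stays attached to one factor, which creates a new family of square functions. These are estimated in [JS, Theorem 5.1] by further decompositions and Taylor expansions. He, Li and Zheng [HLZ] follow the same route.

Honzík and Maleček [HM] recently gave a simple Fourier series proof of the case $p=q=2$.

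### What is new

The new step is identity (2) below. We resolve $w_+^\alpha$ into dilates of a bump, as in Calderón's reproducing formula, and **choose that bump to be the convolution square $\phi*\phi$**. The convolution integral then separates $\xi$ from $\eta$ exactly, and the two factors are the operators $P_{t,\delta}$ of the hypothesis.

This removes the second scale, the Taylor expansions and their remainders, the discrete and auxiliary square functions, the bilinear interpolation, and the need for uniformity in the bump function. The identity can be viewed as a smooth form of the beta integral used in [JS]. The Cauchy–Schwarz step and the rescaling of small radii are ideas from [JLV].

**Section 2 is the entire proof.** It uses no lemma from the papers above, and its deepest tool is the Riesz–Thorin theorem. Section 3 contains complements that the proof does not use. Of these, Propositions 1 and 2 also appear to be new.

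## 2. Proof of the Theorem

Note that $P_{t,\delta}=0$ whenever $t\le\delta/2$. Put
$$
G_\delta f=\Big(\int_0^1|P_{t,\delta}f|^2\,dt\Big)^{1/2}.
$$

**Step 1: the identity.** Let $c_\alpha=\int_1^2 s^{-\alpha-1}(\phi*\phi)(s)\,ds>0$. For all $u,v\ge0$,
$$
c_\alpha(1-u-v)_+^\alpha=\int_0^1\!\!\int_0^1\phi\Big(\frac{t-u}\delta\Big)\phi\Big(\frac{1-t-v}\delta\Big)\,dt\;\delta^{\alpha-2}\,d\delta. \tag{2}
$$
Indeed, the integrand vanishes unless $\delta/2<t<1-\delta/2$, so we may integrate over all $t\in\mathbb R$ and $\delta>0$. With $w=1-u-v$, the inner integral is then $\delta\,(\phi*\phi)(w/\delta)$. This vanishes if $w\le0$. If $w>0$, the substitution $s=w/\delta$ gives (2).

Take $u=|\xi|^2$ and $v=|\eta|^2$. The integrand in (2) is nonnegative and $\hat f,\hat g\in L^1$, so Fubini's theorem gives
$$
c_\alpha\,\mathcal B^\alpha(f,g)=\int_0^1\!\!\int_0^1 P_{t,\delta}f\cdot P_{1-t,\delta}\,g\;dt\;\delta^{\alpha-2}\,d\delta .
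$$
By the Cauchy–Schwarz inequality in $t$, at every point,
$$
c_\alpha\,|\mathcal B^\alpha(f,g)|\le\int_0^1 G_\delta f\cdot G_\delta g\;\delta^{\alpha-2}\,d\delta. \tag{3}
$$

**Step 2: all exponents and all widths.** For $2\le p\le\infty$ and $a>\sigma(p)$, we claim that
$$
\|S_\delta f\|_p\le C\delta^{1/2-a}\|f\|_p\qquad\text{for all }\delta>0. \tag{4}
$$
We may assume $\delta\le2$, since otherwise $S_\delta=0$.

* Let $p\ge p_\circ$. For $\delta\le\delta_0$, (4) is the hypothesis. For $\delta_0\le\delta\le2$ and $\frac12\le t\le1$, the symbols of $P_{t,\delta}$ are supported in the unit ball and have uniformly bounded derivatives of each order. Hence $S_\delta f\le C(1+|\cdot|)^{-d-1}*|f|$, which gives (4).
* For $p=2$, Plancherel's theorem gives $\|S_\delta f\|_2\le\delta^{1/2}\|\phi\|_2\|f\|_2$.
* For $2<p<p_\circ$, apply Riesz–Thorin between $2$ and $p_\circ$ to the linear map $f\mapsto(P_{t,\delta}f)_t$, with values in $L^2([\frac12,1])$. The interpolation parameter is $\theta=\frac{1-2/p}{1-2/p_\circ}$, and $\theta\beta(p_\circ)=\sigma(p)$.

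**Step 3: small radii.** Let $f_\lambda(x)=f(\sqrt\lambda\,x)$. Then $P_{t,\delta}f(x)=(P_{\lambda t,\lambda\delta}f_\lambda)(x/\sqrt\lambda)$. Splitting $(0,1]$ into the intervals $(\frac1{2\lambda},\frac1\lambda]$ with $\lambda=1,2,4,\dots$ therefore gives
$$
G_\delta f(x)\le\sum_\lambda\lambda^{-1/2}\,(S_{\lambda\delta}f_\lambda)(x/\sqrt\lambda).
$$
Take $L^p$ norms and use (4). The two dilations cancel, and $a>\sigma(p)\ge0$, so
$$
\|G_\delta f\|_p\le C\sum_\lambda\lambda^{-1/2}(\lambda\delta)^{1/2-a}\|f\|_p=\frac{C}{1-2^{-a}}\,\delta^{1/2-a}\|f\|_p. \tag{5}
$$

**Conclusion.** Choose $a>\sigma(p)$ and $b>\sigma(q)$ with $a+b<\alpha$. Since $r\ge1$, we may apply Minkowski's and Hölder's inequalities to (3). By (5),
$$
\|\mathcal B^\alpha(f,g)\|_r\le C\|f\|_p\|g\|_q\int_0^1\delta^{\alpha-a-b-1}\,d\delta ,
$$
and the integral is finite. ∎

## 3. Complements

### 3.1. The hypothesis at $p=\infty$ always holds

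We show that it is enough to assume (H$_p$) for finite $p$. Let $\delta\le\frac14$ and $\|h\|_{L^2([1/2,1])}=1$. Then
$$
\int_{1/2}^1h(t)P_{t,\delta}\,dt=m(L),\qquad m(u)=\int_{1/2}^1h(t)\,\phi\Big(\frac{t-u}\delta\Big)dt .
$$
The function $m$ is supported in $[\frac14,1]$, and $\|m^{(k)}\|_2\le C_k\delta^{1-k}$ by Young's inequality. By Plancherel's theorem, the kernel $K$ of $m(L)$ satisfies $\|(1+\delta|x|)^dK\|_2\le C\delta$. By Cauchy–Schwarz, $\|K\|_1\le C\delta^{1-d/2}$. Taking the supremum over $h$ at each point gives $\|S_\delta f\|_\infty\le C\delta^{1-d/2}\|f\|_\infty$, which implies (H$_\infty$).

### 3.2. The unconditional corollary

Published square function bounds are usually stated in a form different from (H$_p$). We include the conversion. For $\gamma>-\frac12$, put $R_s^\gamma=(1-L/s)_+^\gamma$ and
$$
\mathcal G^\gamma f=\Big(\int_0^\infty|R_s^\gamma f-R_s^{\gamma+1}f|^2\,\frac{ds}s\Big)^{1/2},\qquad
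M^\gamma f=\sup_{T>0}\Big(\frac1T\int_0^T|R_s^\gamma f|^2\,ds\Big)^{1/2}.
$$
Up to a constant, $\mathcal G^\gamma$ is Stein's square function of order $\gamma+1$. Let
$$
p_s=\min\Big\{\frac{2(d+2)}d,\ 2+\frac{12}{4d-6-k}\Big\},\qquad k\in\{0,1,2\},\quad k\equiv d\pmod 3,
$$
with $p_s=4$ when $d=2$. We quote the following linear result.

> **[C, LRS, L].** If $p_s<p<\infty$ and $\gamma>\beta(p)-\frac12$, then $\mathcal G^\gamma$ is bounded on $L^p(\mathbb R^d)$.

**Corollary** ([JLV, Corollary 1.3]). *The conclusion of the Theorem holds unconditionally with $p_\circ=p_s$.*

*Proof.* Telescoping, as in [SW, Chapter VII, §5], gives
$$
M^\gamma f\le\sum_{j=0}^{d-1}\mathcal G^{\gamma+j}f+\sup_{s>0}|R_s^{\gamma+d}f|. \tag{6}
$$
Since $\gamma+d>\frac{d-1}2$, the last term is dominated by the Hardy–Littlewood maximal function. So $M^\gamma$ is bounded on $L^p$ in the quoted range. Also, splitting $(0,1]$ dyadically and using $2\gamma+1>0$, we have for every $T>0$
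$$
\int_0^1|(t-L/T)_+^\gamma f|^2\,dt=\int_0^1t^{2\gamma}|R^\gamma_{Tt}f|^2\,dt\le C\,(M^\gamma f)^2. \tag{7}
$$

Fix an integer $n>\gamma+1$. By the beta integral, $\phi=\kappa*x_+^\gamma$, where $\kappa$ is a constant multiple of $\phi^{(n)}*x_+^{n-\gamma-2}$. The function $\kappa$ is continuous and vanishes on $(-\infty,0]$. Integration by parts shows that $\kappa(y)=O(y^{-\gamma-2})$ as $y\to\infty$, so $\kappa\in L^1$. Now
$$
P_{t,\delta}f=\delta^{-\gamma}\int_0^\infty\kappa(y)\,(t-\delta y-L)_+^\gamma f\,dy ,
$$
and $(t-L)_+^\gamma=0$ for $t\le0$. Minkowski's inequality and (7) give $S_\delta f\le C\delta^{-\gamma}M^\gamma f$.

Taking $\gamma=a-\frac12$ proves (H$_p$) for $p_s<p<\infty$. The case $p=p_s$ follows by interpolating between $2$ and an exponent slightly larger than $p_s$, and $p=\infty$ is §3.1. ∎

The same argument applies with the improved linear ranges of [GJW, GOW].

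### 3.3. The maximal operator

The argument of [JS] also treats the maximal operator, and there too the preliminary cutoffs can be dropped. Let $\mathcal B_T^\alpha$ have symbol $(1-(|\xi|^2+|\eta|^2)/T)_+^\alpha$.

**Proposition 1.** *If $a,b>0$, then for Schwartz $f,g$, at every point,*
$$
\sup_{T>0}|\mathcal B_T^{a+b}(f,g)|\le C\,M^{a-1/2}f\cdot M^{b-1/2}g .
$$

*Proof.* For $u,v\ge0$, the beta integral gives
$$
(1-u-v)_+^{a+b}=c_{a,b}\int_0^1(t-u)_+^{a-1/2}(1-t-v)_+^{b-1/2}\,dt .
$$
Take $u=|\xi|^2/T$ and $v=|\eta|^2/T$. Apply Fubini and Cauchy–Schwarz as in Step 1, and then (7). ∎

By (6) and Hölder's inequality, this reduces the maximal estimate of [JS], for finite $p,q$, directly to the linear bounds for $\mathcal G^\gamma$.

### 3.4. Sharpness

The sharpness of the Theorem was left open in [JLV] for most exponents. The next result shows that the threshold cannot be lowered when $p,q\ge p_\circ$.

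**Proposition 2.** *Let $2\le p,q\le\infty$ and $1\le r\le\infty$. If* (1) *holds, then $\alpha\ge\beta(p)+\beta(q)$.*

*Proof.* Fix a nonzero $\chi\ge0$ in $C_c^\infty((1,2))$. For small $\delta$, define a Schwartz function $f$ by
$$
\hat f(\xi)=h\Big(\frac{1/2-|\xi|^2}\delta\Big),\qquad h(s)=\int\chi(\tau)e^{i\tau s}\,d\tau .
$$
Plancherel's theorem gives $\|f\|_2\le C\delta^{1/2}$. The formula for the Fourier transform of an imaginary Gaussian gives
$$
f(x)=c\,\delta^{d/2}\int\chi(\tau)\tau^{-d/2}e^{i\Phi(\tau)/\delta}\,d\tau,\qquad
\Phi(\tau)=\frac\tau2+\frac A\tau,\quad A=\pi^2\delta^2|x|^2 .
$$
On $[1,2]$, $\Phi'$ is monotone. Moreover $\Phi'\ge\frac14$ if $A\le\frac14$, and $\Phi''\ge\frac1{16}$ if $A\ge\frac14$. By van der Corput's lemma the integral is $O(\delta^{1/2})$ uniformly in $x$. Thus $\|f\|_\infty\le C\delta^{(d+1)/2}$, and
$$
\|f\|_p\le\|f\|_2^{2/p}\|f\|_\infty^{1-2/p}\le C\delta^{1+\beta(p)} .
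$$
The Fourier transform of $\mathcal B^\alpha(f,f)$ is supported in a fixed ball. Bernstein's inequality and (1) therefore give
$$
|\mathcal B^\alpha(f,f)(0)|\le C\delta^{2+\beta(p)+\beta(q)}. \tag{8}
$$

Now use polar coordinates with $|\xi|^2=\frac12-\delta s$ and $|\eta|^2=\frac12-\delta s'$. By dominated convergence, for some $c_d>0$,
$$
\lim_{\delta\to0}\delta^{-\alpha-2}\,\mathcal B^\alpha(f,f)(0)=c_d\iint(s+s')_+^\alpha h(s)h(s')\,ds\,ds'=c_d\int_0^\infty s^\alpha(h*h)(s)\,ds .
$$
Here $(h*h)(s)=2\pi\int\chi(\tau)^2e^{i\tau s}\,d\tau$. Inserting a factor $e^{-\epsilon s}$ and letting $\epsilon\downarrow0$ shows that
$$
\int_0^\infty s^\alpha(h*h)(s)\,ds=2\pi\,\Gamma(\alpha+1)\,e^{i\pi(\alpha+1)/2}\int\chi(\tau)^2\tau^{-\alpha-1}\,d\tau\ne0 .
$$
Comparing with (8) as $\delta\to0$ gives $\alpha\ge\beta(p)+\beta(q)$. ∎

## References

Statement numbers refer to the arXiv versions.

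[BGSY] F. Bernicot, L. Grafakos, L. Song, L. Yan, *The bilinear Bochner–Riesz problem*, J. Anal. Math. 127 (2015), 179–217.

[C] A. Carbery, *The boundedness of the maximal Bochner–Riesz operator on $L^4(\mathbb R^2)$*, Duke Math. J. 50 (1983), 409–416.

[GJW] S. Gan, Y. Jing, S. Wu, *New bounds for Stein's square function in $\mathbb R^3$*, arXiv:2104.14731.

[GOW] S. Gan, C. Oh, S. Wu, *New bounds for Stein's square functions in higher dimensions*, arXiv:2108.11567.

[HLZ] D. He, K. Li, J. Zheng, *On pointwise convergence of multilinear Bochner–Riesz means*, arXiv:2412.00296.

[HM] P. Honzík, M. Maleček, *Boundedness of bilinear radial Fourier multipliers*, arXiv:2601.09412.

[JLV] E. Jeong, S. Lee, A. Vargas, *Improved bound for the bilinear Bochner–Riesz operator*, Math. Ann. 372 (2018), 581–609; arXiv:1711.02425.

[JS] K. Jotsaroop, S. Shrivastava, *Maximal estimates for bilinear Bochner–Riesz means*, Adv. Math. 395 (2022); arXiv:2010.06843.

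[L] S. Lee, *Square function estimates for the Bochner–Riesz means*, Anal. PDE 11 (2018), 1535–1586; arXiv:1708.01084.

[LRS] S. Lee, K. M. Rogers, A. Seeger, *Improved bounds for Stein's square functions*, Proc. London Math. Soc. 104 (2012), 1198–1234; arXiv:1012.2159.

[SW] E. M. Stein, G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.
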